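\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vr}{V_{\mathrm{reg}}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Positive Weights for Segal--Bargmann Spaces]{Positive Weights for the Segal--Bargmann Spaces of Finite Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dunkl operators of a finite real or complex reflection group $W$ define an inner product on polynomials, whose completion is the Segal--Bargmann space of Dunkl theory. We show that, whenever it is positive definite, this inner product is an integral over $\C^n$ against a positive weight. The weight is matrix-valued in general and scalar on $W$-invariant functions. For nonnegative multiplicities we identify the space and its Sobolev subspaces with elementary weighted Bergman spaces. A companion differential system shows that the Knizhnik--Zamolodchikov functor preserves unitarity for every complex reflection group.
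\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results\label{intro.sec}}

Let $V=\C^n$, with inner product $\langle z,y\rangle=\sum z_i\bar y_i$ and Lebesgue measure $dz$. The Fischer product of two polynomials on $V$ is
\[
[f,h]_0=(h^*(\partial)f)(0),\qquad h^*(z)=\overline{h(\bar z)}.
\]
It is the inner product in which $\partial/\partial z_i$ is adjoint to multiplication by $z_i$. Much of its usefulness in analysis comes from the following result \cite{Ba1}.

\begin{theorem}[Bargmann]\label{barg.thm}
We have
\[
[f,h]_0=\pi^{-n}\int_V f(z)\overline{h(z)}\,e^{-|z|^2}dz,
\]
and the completion of the polynomials is the space of entire functions that are square-integrable for this measure.
\end{theorem}

We will prove the corresponding theorem with Dunkl operators in place of derivatives. Let $W\subset\mathsf U(n)$ be a nontrivial finite group generated by complex reflections, for instance a finite Coxeter group. Let $\mathcal A$ be the set of reflecting hyperplanes and $\Vr$ the complement of their union. By Steinberg's theorem \cite{St}, $W$ acts freely on $\Vr$. For $H\in\mathcal A$ choose a unit normal $v_H$ and put $\alpha_H(z)=\langle z,v_H\rangle$. The pointwise stabilizer $W_H$ is cyclic, of order $e_H$, and
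\begin{equation}
sz=z+(\det s-1)\alpha_H(z)v_H,\qquad s\in W_H.\label{refl}
\end{equation}

A \textbf{multiplicity} is a family of complex numbers $k=(k_{H,j})$, $j\in\mathbb Z/e_H\mathbb Z$, with $k_{gH,j}=k_{H,j}$ for $g\in W$ and $k_{H,0}=0$. We write $k\ge0$ if all the $k_{H,j}$ are nonnegative. Put
\[
a_H(s)=\sum_jk_{H,j}(\det s)^{-j},\qquad k_H=a_H(1).
\]
The \textbf{Dunkl operators} are
\begin{equation}
T_\xi f(z)=\partial_\xi f(z)+\sum_{H\in\mathcal A}\frac{\alpha_H(\xi)}{\alpha_H(z)}\sum_{s\in W_H}a_H(s)f(sz),\qquad \xi\in V.\label{dunkl}
\end{equation}
Throughout, $\partial_\xi=\sum\xi_i\,\partial/\partial z_i$, and $T_i$ corresponds to the $i$th basis vector. If $e_H=2$, the inner sum is $k_H(f(z)-f(s_Hz))$, with $s_H$ the reflection in $H$. The $T_\xi$ preserve polynomials, lower degrees by one, and commute \cite{DO}. So we may define
\[
[f,h]_k=(h^*(T)f)(0).
\]
Let $\mathcal P$ be the set of real $k$ for which this form is positive definite. It contains all $k\geq0$ \cite{Du,DO}. For an irreducible Coxeter group with Coxeter number $\mathsf h$, a constant $k$ lies in $\mathcal P$ exactly when $k>-1/\mathsf h$ \cite{DJO,ES}.

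For $k\in\mathcal P$, the \textbf{Segal--Bargmann space} $\mathcal F_k$ consists of the series $f=\sum f_j$, with $f_j$ a homogeneous polynomial of degree $j$, such that $\sum[f_j,f_j]_k<\infty$. For Coxeter groups and $k\ge0$ it was introduced by Soltani \cite{Sol} and by Ben Sa\"id and \O rsted \cite{BO}. It is then the range of a unitary Segal--Bargmann transform defined on $L^2(\R^n,w_k\,dx)$, where
\[
w_k(z)=\prod_H|\alpha_H(z)|^{2k_H}.
\]

In those papers $\mathcal F_k$ is specified through its reproducing kernel, and the problem of expressing the norm as an integral is left open; see also \cite{So2}. The answer is known for $W=\{\pm1\}$ \cite{Ch,SS}, and hence for products of such groups. For $W$-invariant functions it is also known when $k$ comes from a symmetric space, since one can then push forward a Gaussian measure from the complexified tangent space. We know of no earlier solution for general $W$ and $k$, even for invariant functions.

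A scalar measure cannot work on all of $\mathcal F_k$ in general. For $W=\{\pm1\}$ the squared norms of $1,z,z^2$ are $1$, $1+2k$, $2(1+2k)$, and a measure with these moments would violate the Cauchy--Schwarz inequality when $k>1/2$. Our weight takes values in the group algebra $\C[W]$. We identify $x=\sum x_g\,g$ with the matrix $(x_{v^{-1}u})_{v,u\in W}$. This respects products and adjoints, and positivity of $x$ refers to this matrix. We write $x\circ y=\sum x_gy_g\,g$ for the entrywise product, and define
\[
G(z)=\sum_{g\in W}\langle gz,z\rangle\,g,\qquad b_H=\sum_{s\in W_H}(\det s)\,a_H(s)\,s.
\]

\begin{theorem}\label{weight.thm}
For each multiplicity $k$, the system
\begin{equation}
dm=-dG\circ m+\sum_H\frac{d\alpha_H}{\alpha_H}\,m\,b_H+\sum_H\frac{d\bar\alpha_H}{\bar\alpha_H}\,b_H\,m\label{system}
\end{equation}
has a unique solution $m=m^k:\Vr\to\C[W]$ such that
\[
\lim_{t\to+\infty}\frac{e^{|tz|^2}}{w_k(tz)}\,m(tz)=1,\qquad z\in\Vr.
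\]
It is real-analytic in $z$ and entire in $k$. If $k$ is real, $m(z)$ is positive definite for every $z\in\Vr$.
\end{theorem}

For functions $f$ and $h$ on $V$, set
\[
M_k(f,h)(z)=\frac1{|W|}\sum_{u,v\in W}m_{v^{-1}u}(z)\,f(uz)\overline{h(vz)}.
\]
Here is our main result.

\begin{theorem}\label{main.thm}
Let $k\in\mathcal P$. Then $\mathcal F_k$ is the space of entire functions $f$ with $\int_VM_k(f,f)\,dz<\infty$, and there is a constant $c_k>0$ such that
\begin{equation}
[f,h]_k=c_k\int_VM_k(f,h)(z)\,dz,\qquad f,h\in\mathcal F_k.\label{main.form}
\end{equation}
In particular, if $f$ and $h$ are $W$-invariant, then
\[
[f,h]_k=c_k\int_Vf(z)\overline{h(z)}\,\nu_k(z)\,dz,\qquad \nu_k=\sum_{g\in W}m_g>0.
\]
If $k$ is real and not in $\mathcal P$, then $\int_VM_k(f,f)\,dz=\infty$ for some polynomial $f$.
\end{theorem}

Two examples may help to fix ideas. If $k=0$, then $m=e^{-|z|^2}\cdot1$ and we recover Theorem \ref{barg.thm}. If $W=\{1,s\}$ acts on $\C$, put $r=|z|^2$ and $m_\pm=m_1\pm m_s$. Then (\ref{system}) reads $m_+'=-m_-+2km_+/r$, $m_-'=-m_+$, and its solution is given by Macdonald functions:
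\[
m_\pm=\sqrt{2/\pi}\;r^{k+1/2}K_{k\mp1/2}(r).
\]
These are the known weights for even and odd functions.

In higher rank we have no closed formula for $m$, but its size is governed by the elementary function
\[
\Phi(z)=\prod_H(1+|\alpha_H(z)|^2)^{k_H}.
\]
For $\tau\geq0$, define the \textbf{holomorphic Sobolev space} $\mathcal F_k^\tau$ by finiteness of $\|f\|_\tau^2=\sum_j(1+j)^{2\tau}[f_j,f_j]_k$. For Coxeter groups this is the image, under the transform of \cite{BO}, of the domain of the $\tau$th power of the Dunkl harmonic oscillator.

\begin{theorem}\label{sob.thm}
Let $k\ge0$ and $\tau\ge0$. For entire $f$,
\begin{equation}
\|f\|_\tau^2\asymp\int_V|f(z)|^2(1+|z|^2)^{2\tau}\,\Phi(z)e^{-|z|^2}dz,\label{sob.form}
\end{equation}
and
\begin{equation}
\sup_{\|f\|_\tau\le1}|f(z)|^2\asymp\frac{e^{|z|^2}}{\Phi(z)(1+|z|^2)^{2\tau}},\qquad z\in V.\label{embed.form}
\end{equation}
The implied constants depend only on $W$, $k$ and $\tau$.
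\end{theorem}

Consequently an entire function lies in every $\mathcal F_k^\tau$ exactly when $|f(z)|^2e^{-|z|^2}$ decays faster than every power of $|z|$. For $k=0$ this is Bargmann's description of the image of the Schwartz space \cite{Ba2}.

Our last result concerns the rational Cherednik algebra, which is generated by $W$, the $z_i$ and the $T_i$. A module is called \textbf{unitary} if it has a $W$-invariant inner product in which $T_i$ is adjoint to $z_i$. The Knizhnik--Zamolodchikov functor $\mathrm{KZ}$ of \cite{GGOR} takes a module in category $\mathcal O$ to a representation of the braid group $\pi_1(\Vr/W)$.

\begin{theorem}\label{kz.thm}
Let $k$ be real and let $L$ be an irreducible unitary module in category $\mathcal O$. Then $\mathrm{KZ}(L)$ is zero or a unitary representation of the braid group.
\end{theorem}

Etingof and Stoica \cite{ES} proved this for symmetric groups. Shelley-Abrahamson \cite{SA} proved it for all Coxeter groups by constructing a weight on $\R^n$, a method that needs a real form of $V$.

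Our starting point is an idea of Hall and Lewkeeratiyutkul \cite{HL}. Working on the complexification of a compact group, they integrate by parts to move a differential operator from a holomorphic function onto the weight. The operator becomes a Toeplitz operator whose symbol is a logarithmic derivative of the weight, and estimates of that derivative relate Sobolev norms to growth at infinity. We run this argument backwards. The weight is unknown, but the symbol of $T_i$ ought to be $\bar z_i$, and this requirement leads to (\ref{system}). Sontz \cite{So1} derived the two rank-one weights in this way. Systems of this kind go back to Opdam's work on Bessel functions \cite{Op}, and R\"osler and de Jeu \cite{RJ} integrated one asymptotically to study the Dunkl kernel.

The new point is positivity. The matrix $G(z)$ is the Gram matrix of the orbit of $z$. By Schur's theorem on entrywise products, (\ref{system}) therefore carries positivity inward from infinity (Section \ref{weight.sec}). Positivity in turn bounds the logarithmic derivative of $m_1$ up to the reflecting hyperplanes (Section \ref{log.sec}). This justifies the integration by parts for $k\ge0$, and a positivity argument in the variable $k$ then reaches all of $\mathcal P$ (Section \ref{toep.sec}).

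\section{The weight and its positivity\label{weight.sec}}

In this section we prove Theorem \ref{weight.thm}. We solve (\ref{system}) on each ray and then show that the solutions fit together.

We first record some algebra. We have
\[
b_H=\sum_je_Hk_{H,j}\,\Pi_{H,j},\qquad \Pi_{H,j}=\frac1{e_H}\sum_{s\in W_H}(\det s)^{1-j}s,
\]
and the $\Pi_{H,j}$ are orthogonal projections with sum $1$. Thus $b_H$ is linear in $k$, its adjoint is obtained by replacing $k$ with $\bar k$, and $b_H\ge0$ when $k\geq0$. Also $gb_Hg^{-1}=b_{gH}$, so $\beta=\beta^k=\sum_Hb_H$ is central. On the ray $t\mapsto\sqrt t\,z$, the system becomes
\begin{equation}
\frac{dm}{dt}=-G(z)\circ m+\frac1t\,\beta m.\label{radial.m}
\end{equation}

Put $\psi_g(z)=|z|^2-\langle gz,z\rangle$. Then $\psi_1=0$ and $\re\psi_g=\frac12|z-gz|^2$. Hence
\[
\sigma(z):=\min_{g\ne1}\re\psi_g(z)>0,\qquad z\in\Vr.
\]
Let $b_H^0=b_H-k_H$ and $\beta_0=\sum_H b_H^0$. These elements have zero coefficient at the identity. The substitution $m=e^{-|z|^2}w_k\,q$ turns (\ref{system}) and (\ref{radial.m}) into
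\begin{align}
dq&=d\psi\circ q+\sum_H\frac{d\alpha_H}{\alpha_H}\,q\,b_H^0+\sum_H\frac{d\bar\alpha_H}{\bar\alpha_H}\,b_H^0\,q,\label{system.q}\\
\frac{dq}{dt}&=\psi(z)\circ q+\frac1t\,\beta_0q.\label{radial.q}
\end{align}

\begin{lemma}\label{flat.lem}
The system (\ref{system}) is completely integrable on $\Vr$.
\end{lemma}

\begin{lemma}\label{ray.lem}
For $z\in\Vr$, equation (\ref{radial.q}) has a solution $q(t;z)$ on $(0,\infty)$ with the following properties.
\begin{enumerate}
\item It is continuous in $z$ and entire in $k$, and $q(t;z)=1+O(1/t)$ as $t\to\infty$, locally uniformly in $z$.
\item Any solution that is not a multiple of it has norm at least $ce^{\sigma(z)t/2}$ for large $t$, with $c>0$.
\item It is the pointwise limit, as $R\to\infty$, of the solutions $q^R$ with $q^R(R)=1$.
\end{enumerate}
\end{lemma}

We postpone the proofs of these lemmas to the end of the section. Define
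\[
q(z)=q(1;z),\qquad m(z)=e^{-|z|^2}w_k(z)q(z).
\]
By (2), $q(\cdot\,;z)$ is the only solution tending to $1$. Since $\psi(\sqrt t\,z)=t\psi(z)$, it follows that $q(\sqrt t\,z)=q(t;z)$. The same uniqueness gives
\begin{equation}
m(e^{i\theta}z)=m(z),\qquad m(uz)=u\,m(z)\,u^{-1}\quad(\theta\in\R,\ u\in W).\label{symm}
\end{equation}
We will need positivity jointly in the group variable and the multiplicity.

\begin{proposition}\label{pos.prop}
For complex multiplicities $k^1,\dots,k^p$ and $z\in\Vr$, the block matrix $\big(m^{k^i+\overline{k^j}}(z)\big)_{i,j=1}^p$ is positive semidefinite. For real $k$, $m^k(z)$ is positive definite.
\end{proposition}

\begin{proof}
Let $X(t)$ be the block matrix at the point $\sqrt t\,z$, and let $B$ be block diagonal with blocks $\beta^{k^i}$. Since these blocks are central, (\ref{radial.m}) gives
\begin{equation}
\frac{dX}{dt}=-G\circ X+\frac1t(BX+XB^*),\label{block}
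\end{equation}
where $G=G(z)$ acts on each block. By the Lie product formula, the solution operator from a later time to an earlier one is a limit of compositions of the maps
\[
X\mapsto\sum_{l\ge0}\frac{\varepsilon^l}{l!}(G\,\circ)^lX
\qquad\text{and}\qquad
X\mapsto e^{-\varepsilon B}Xe^{-\varepsilon B^*},\qquad\varepsilon>0.
\]
The matrix of $G$ is $(\langle uz,vz\rangle)_{v,u}$, which is positive semidefinite, and so is the block matrix all of whose blocks equal $G$. By Schur's product theorem, the first map preserves positive semidefiniteness. So does the second.

Let $X^R$ solve (\ref{block}), with $(i,j)$ block at time $R$ equal to
\[
e^{-R|z|^2}\,w_{k^i}(\sqrt R\,z)\,\overline{w_{k^j}(\sqrt R\,z)}\cdot1.
\]
Then $X^R(R)\ge0$, so $X^R(1)\geq0$ for $R>1$. By Lemma \ref{ray.lem}(3), $X^R(1)\to X(1)$. This proves the first assertion.

For real $k$, take $p=1$ and $k^1=k/2$. For large $t$, $X(t)$ is positive definite because $q(t;z)\to1$. The solution operator from $t$ to $1$ is a linear automorphism of the space of self-adjoint elements and maps the positive cone into itself. It therefore maps the interior of the cone into the interior.
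\end{proof}

\begin{proof}[Proof of Theorem \ref{weight.thm}]
What is left is to show that $q$ satisfies all of (\ref{system.q}). Real-analyticity then follows from that of the coefficients.

Fix $z_0\in\Vr$ and a small ball $D$ about it. By Lemma \ref{flat.lem}, (\ref{system.q}) has a solution $Y$ on the convex cone over $D$ with $Y(z_0)=q(z_0)$. Then $Y(\sqrt t\,z_0)=q(t;z_0)$ is bounded for $t\ge1$. Gronwall's inequality on the segment from $\sqrt t\,z_0$ to $\sqrt t\,z$ gives
\[
|Y(\sqrt t\,z)|\le Ce^{Ct|z-z_0|},\qquad z\in D,\ t\ge1.
\]
After shrinking $D$, Lemma \ref{ray.lem}(2) shows that $Y(\sqrt t\,z)=c(z)q(t;z)$ for a bounded continuous function $c$ on $D$. Hence, uniformly on $D$, we have $Y_1(\sqrt t\,z)\to c(z)$ and $Y_g(\sqrt t\,z)\to0$ for $g\ne1$.

By the identity component of (\ref{system.q}), the differential of $z\mapsto Y_1(\sqrt t\,z)$ is a combination of the $Y_g(\sqrt t\,z)$, $g\neq1$, with coefficients independent of $t$. It thus tends to zero uniformly. So $c$ is constant, equal to $c(z_0)=1$, and $Y=q$ on $D$.
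\end{proof}

\begin{proof}[Proof of Lemma \ref{flat.lem}]
Write the system as $dm=(-\Gamma+\Omega+\Omega')m$, where $\Gamma$, $\Omega$, $\Omega'$ are the three operator-valued $1$-forms in (\ref{system}). They are closed, so we must show that the wedge square of $-\Gamma+\Omega+\Omega'$ vanishes. We have $\Gamma\wedge\Gamma=0$ because $\Gamma$ is diagonal. We have $\Omega\wedge\Omega'+\Omega'\wedge\Omega=0$ because left and right multiplications commute.

The identities $\Omega\wedge\Omega=\Omega'\wedge\Omega'=0$ express the flatness of the Knizhnik--Zamolodchikov connection \cite{BMR}. We recall the reason. Group the pairs of hyperplanes by their intersection $Z$, and fix $H_0\supset Z$. The forms $d\log(\alpha_H/\alpha_{H_0})$, $H\supset Z$, are pulled back from a projective line, so their products vanish. The remaining terms contain the commutators of $\sum_{H'\supset Z}b_{H'}$ with the $b_H$, $H\supset Z$. These vanish because $W_H$ permutes the hyperplanes containing $Z$.

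Finally, the $(g,g')$ entry of $\Gamma\wedge(\Omega+\Omega')+(\Omega+\Omega')\wedge\Gamma$ is
\[
d(G_g-G_{g'})\wedge(\Omega+\Omega')_{g,g'}.
\]
It can be nonzero only if $g=g's$ with $1\ne s\in W_H$ for some $H$. In that case also $g=s'g'$, with $s'=g'sg'^{-1}\in W_{g'H}$, and so
\[
(\Omega+\Omega')_{g,g'}=(\det s)\,a_H(s)\,d\log(\alpha_H\bar\alpha_{g'H}).
\]
By (\ref{refl}), $G_g-G_{g'}=(\det s-1)\alpha_H(z)\langle g'v_H,z\rangle$ is a constant multiple of $\alpha_H\bar\alpha_{g'H}$. The wedge product therefore vanishes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ray.lem}]
On an interval $[t_0,\infty)$, consider the equations
\begin{align*}
q_1(t)&=1-\int_t^\infty(\beta_0q(r))_1\,\frac{dr}r,\\
q_g(t)&=-\int_t^\infty e^{-(r-t)\psi_g}(\beta_0q(r))_g\,\frac{dr}r,\qquad g\ne1,
\end{align*}
with the norm $\sup_t\big(|q_1(t)|+t^{1/2}\sum_{g\ne1}|q_g(t)|\big)$. Since $(\beta_0q)_1$ does not involve $q_1$, the integral operator has norm at most $Ct_0^{-1/2}$, locally uniformly in $z$ and $k$. For large $t_0$ the Neumann series gives a solution, which extends to $(0,\infty)$ and depends on $z$ and $k$ as stated. The second equation gives $q_g=O(1/t)$, and then the first gives $q_1=1+O(1/t)$. This proves (1).

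On $[t_0,R]$, the difference $q-q^R$ satisfies the same equations with upper limit $R$ and with inhomogeneous terms $q_1(R)-1$ and $e^{-(R-t)\psi_g}q_g(R)$. These terms have norm $O(R^{-1/2})$, which proves (3).

For (2), take $t_0$ large and subtract a multiple of $q$ from the given solution, obtaining a nonzero solution $\tilde q$ with $\tilde q_1(t_0)=0$. Let $x=|\tilde q_1|^2$ and $y=\sum_{g\ne1}|\tilde q_g|^2$. As long as $y\ge x$ and $t\ge t_0$,
\[
(y-x)'\ge2\sigma y-C(x+y)/t\ge\sigma(y-x).
\]
Since $y>x$ at $t_0$, this inequality persists, and $y-x\ge ce^{\sigma t}$.
\end{proof}

\section{Dunkl operators and integration by parts\label{toep.sec}}

We now prove Theorem \ref{main.thm}, first for polynomials and $k\ge0$, then for polynomials and all $k\in\mathcal P$, and finally for entire functions. For real $k$, positivity gives $|m_g|\le m_1$, and hence
\begin{equation}
0\le M_k(f,f)(z)\le m_1(z)\sum_{u\in W}|f(uz)|^2.\label{crude}
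\end{equation}
We also need two estimates, whose proofs are in Section \ref{log.sec} and use only Section \ref{weight.sec}. Write $U_R$ for the set where $|\alpha_H|\ge R$ for all $H$.

\begin{proposition}\label{bounds.prop}
Let $k$ be real. There are positive constants $C$ and $R$ such that
\begin{enumerate}
\item $\big|\log\big(m_1(z)e^{|z|^2}/\Phi(z)\big)\big|\le C+C\sum_H\log^+(1/|\alpha_H(z)|)$ on $\Vr$;
\item $m(z)\ge C^{-1}\Phi(z)e^{-|z|^2}\cdot1$ on $U_R$;
\item if $k\ge0$, then $m_1(z)\le C\Phi(z)e^{-|z|^2}$ on $\Vr$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{point.lem}
Let $k$ be real. There is a constant $C$ such that, for all entire $f$ and all $z\in V$,
\[
|f(z)|^2\Phi(z)e^{-|z|^2}\le C\int_{|y-z|\le C}M_k(f,f)(y)\,dy.
\]
\end{lemma}

\begin{proposition}\label{parts.prop}
If $k\ge0$, then (\ref{main.form}) holds for polynomials $f$ and $h$.
\end{proposition}

\begin{proof}
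By Proposition \ref{bounds.prop}(3), the integral
\[
N(f,h)=\sum_{g\in W}\int_Vm_g(z)f(gz)\overline{h(z)}\,dz
\]
converges absolutely. Replace $z$ by $vz$, use (\ref{symm}), and average over $v\in W$. This shows that $N(f,h)=\int M_k(f,h)\,dz$.

Fix $\xi\in V$. By (\ref{system}),
\[
\partial_{g^{-1}\xi}\,m_g=-\langle\xi,z\rangle m_g+\sum_H\frac{\alpha_H(g^{-1}\xi)}{\alpha_H(z)}\sum_{s\in W_H}(\det s)a_H(s)\,m_{gs^{-1}}.
\]
Reindexing by $gH$ and $gsg^{-1}$, we can write the last term as
\[
\sum_H\frac{\alpha_H(\xi)}{\alpha_H(gz)}\sum_{s\in W_H}(\det s)a_H(s)\,m_{s^{-1}g}.
\]
Multiply this by $f(gz)$, sum over $g$, and put $g=sg'$. Since $\alpha_H(sg'z)=(\det s)\alpha_H(g'z)$, the result is
\[
\sum_{g'}m_{g'}\sum_H\frac{\alpha_H(\xi)}{\alpha_H(g'z)}\sum_{s\in W_H}a_H(s)f(sg'z)
=\sum_{g'}m_{g'}\,(T_\xi f-\partial_\xi f)(g'z).
\]
Now $\partial_{g^{-1}\xi}(f(gz))=(\partial_\xi f)(gz)$, and $\partial_{g^{-1}\xi}$ annihilates $\bar h$. We obtain, on $\Vr$,
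\begin{equation}
\sum_g\partial_{g^{-1}\xi}\big(m_g(z)f(gz)\overline{h(z)}\big)
=\sum_gm_g(z)\big((T_\xi f)(gz)-\langle\xi,z\rangle f(gz)\big)\overline{h(z)}.\label{div}
\end{equation}

The right-hand side, and each function being differentiated on the left, is bounded by a polynomial in $|z|$ times $e^{-|z|^2}$. Multiply (\ref{div}) by $\prod_H\chi(|\alpha_H|/\varepsilon)$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$, and integrate by parts. There is no contribution from infinity. The gradient of the cutoff is $O(1/\varepsilon)$ and is supported within $2\varepsilon$ of the hyperplanes, which have real codimension two. So the integral of the left-hand side is $O(\varepsilon)$. In the limit we get
\[
N(T_if,h)=N(f,z_ih).
\]

Iteration gives $N(f,h)=N(h^*(T)f,1)$. By the circle invariance in (\ref{symm}), $N(f,1)=f(0)N(1,1)$ for every polynomial $f$. Thus $N(f,h)=N(1,1)[f,h]_k$, and $N(1,1)>0$ by Theorem \ref{weight.thm}.
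\end{proof}

For fixed $f$ and $h$, $[f,h]_k$ is a polynomial in $k$. The form is Hermitian for $k\ge0$, and hence for all real $k$. We next need the following standard fact (compare \cite{DO,ES}).

\begin{lemma}\label{convex.lem}
The set $\mathcal P$ is open and convex.
\end{lemma}

\begin{proof}
By (\ref{dunkl}), $\sum z_iT_i$ is the Euler operator plus the action of a central, self-adjoint element of $\C[W]$ that is linear in the real multiplicity $k$. On polynomials of degree $j$ and irreducible type $\mu$, it therefore acts by a scalar $j+a_\mu(k)$, with $a_\mu$ real and linear. Let $\mathcal P'$ be the set where all these scalars, for $j\ge1$, are positive. It is convex and contains $0$. It is open because only the smallest $j\ge1$ matters for each $\mu$.

If $k\in\mathcal P$ and $f\ne0$ is homogeneous of positive degree, then some $T_if$ is nonzero, since otherwise $[f,f]_k=0$. Thus $[f,\sum z_iT_if]_k=\sum[T_if,T_if]_k>0$, and $k\in\mathcal P'$.

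Conversely, let $k\in\mathcal P'$. A nonzero homogeneous element of lowest degree in the radical of the form would have positive degree and be annihilated by all the $T_i$, which is impossible. So the form is nondegenerate throughout $\mathcal P'$. By continuity from $k=0$ in each degree, it is positive definite there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}]
Let $k$ be real. Choose $k^0$ with $k^0_{H,j}>0$ for all $j\ne0$, and put $k(\lambda)=k^0+\lambda(k-k^0)$. For a polynomial $f$, let
\[
F_z(\lambda)=M_{k(\lambda)}(f,f)(z),\qquad I_f(\lambda)=\int_VF_z(\lambda)\,dz.
\]
The function $F_z$ is entire. By Proposition \ref{pos.prop}, the matrices $(F_z(\lambda_i+\bar\lambda_j))_{i,j}$ are positive semidefinite. Using the two points $\lambda/2$, $\bar\lambda/2$, and then taking finite differences in both indices, we find
\begin{equation}
|F_z(\lambda)|\le F_z(\re\lambda),\qquad F_z^{(2l)}\ge0\ \text{ on }\R\quad(l\ge0).\label{landau}
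\end{equation}
In particular $F_z$ is nonnegative and convex on $\R$. So $J_f=\{\lambda\in\R:I_f(\lambda)<\infty\}$ is an interval. By dominated convergence, $I_f$ is continuous on $J_f$ and holomorphic in the vertical strip over its interior, where it can be differentiated under the integral sign. By Proposition \ref{parts.prop}, $J_f$ contains a neighborhood of $0$, and there
\begin{equation}
I_f(\lambda)=I_1(\lambda)\,[f,f]_{k(\lambda)}.\label{ident}
\end{equation}

If $1\in J_f$ for every $f$, then (\ref{ident}) extends to $\lambda=1$. In that case $k\in\mathcal P$, and (\ref{main.form}) holds for polynomials by polarization. This proves the last assertion of the theorem.

Now suppose $k\in\mathcal P$. We show that $1\in J_f$ for every $f$, following Landau's argument for Laplace transforms of positive measures. Let $f_0=\prod_H\alpha_H^p$. By Proposition \ref{bounds.prop}(1), applied to $k(2)$, we have $2\in J_{f_0}$ if $p$ is large. By Lemma \ref{convex.lem}, $[f_0,f_0]_{k(\lambda)}>0$ on $[0,1]$. Thus
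\[
\Psi(\lambda)=I_{f_0}(\lambda)\,\frac{[f,f]_{k(\lambda)}}{[f_0,f_0]_{k(\lambda)}}
\]
is holomorphic near $[0,1]$, and it agrees with $I_f$ near $0$.

Suppose that $\lambda_*=\sup J_f\le1$. Then $I_f=\Psi$ on $(0,\lambda_*)$. Choose $r>0$ so that $\Psi$ is holomorphic on the disc of radius $3r$ about $\lambda_*$, and choose $\lambda\in(0,\lambda_*)$ with $\lambda+r>\lambda_*$. By (\ref{landau}) and monotone convergence,
\[
I_f(\lambda+r)+I_f(\lambda-r)
=2\sum_{l\ge0}\frac{r^{2l}}{(2l)!}\int_VF_z^{(2l)}(\lambda)\,dz
=2\sum_{l\ge0}\frac{r^{2l}}{(2l)!}\Psi^{(2l)}(\lambda)<\infty.
\]
This contradicts the definition of $\lambda_*$. Hence (\ref{main.form}) holds for polynomials.

Finally, let $f=\sum f_j$ be entire. Circle invariance of $m$ and Parseval's identity on circles give
\[
c_k\int_VM_k(f,f)\,dz=\sum_jc_k\int_VM_k(f_j,f_j)\,dz=\sum_j[f_j,f_j]_k,
\]
whether or not the sum is finite. Conversely, by Lemma \ref{point.lem}, every series in $\mathcal F_k$ converges locally uniformly to an entire function.
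\end{proof}

\section{Logarithmic derivatives and holomorphic Sobolev spaces\label{log.sec}}

Here we supply the two estimates used above and deduce Theorem \ref{sob.thm}. The multiplicity is real throughout.

\begin{proof}[Proof of Proposition \ref{bounds.prop}]
Put $P=e^{|z|^2}m$. The map $x\mapsto x_1$ is the normalized matrix trace. So the identity component of (\ref{system}) is
\begin{equation}
d\log P_1=\sum_H\theta_H\,d\log|\alpha_H|^2,\qquad\theta_H=\frac{(mb_H)_1}{m_1}.\label{logder}
\end{equation}
Since $m$ is positive, $\theta_H$ lies between the smallest and largest eigenvalues of $b_H$. Thus $\theta_H$ is bounded on $\Vr$, and $\theta_H\ge0$ if $k\ge0$.

\textit{Off-diagonal decay.} By (\ref{logder}), there is a constant $A$ with $P_1(\sqrt t\,z)\le t^AP_1(z)$ for $t\ge1$. For $g\neq1$, integrating (\ref{radial.m}) from infinity gives
\[
P_g(z)=-\int_1^\infty e^{-(t-1)\psi_g(z)}\big(\beta P(\sqrt t\,z)\big)_g\,\frac{dt}t.
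\]
Every entry of $P$ is bounded by $P_1$. Hence $|P_g|\le CP_1/\re\psi_g$ when $\re\psi_g\ge1$, and in all cases
\begin{equation}
|m_g(z)|\le\frac{C\,m_1(z)}{1+|z-gz|^2}.\label{offdiag}
\end{equation}
Write $x_H=|\alpha_H|$. By (\ref{refl}) and (\ref{offdiag}), $|\theta_H-k_H|\le C/(1+x_H^2)$. So $\varphi=\log(P_1/\Phi)$ satisfies
\begin{equation}
d\varphi=\sum_H\epsilon_H\,d\log x_H^2,\qquad
\epsilon_H=\theta_H-\frac{k_Hx_H^2}{1+x_H^2},\qquad|\epsilon_H|\le\frac C{1+x_H^2}.\label{dphi}
\end{equation}
If $k\ge0$, we also have $\epsilon_H\ge-C\min(x_H^2,x_H^{-2})$.

\textit{A path away from the hyperplanes.} Fix a unit vector $\rho_0\in\Vr$ and let $\eta=\pi/(2|\mathcal A|)$. Given $z\in\Vr$, choose $\rho=e^{i\vartheta}\rho_0$ so that, for every $H$, the argument of $\alpha_H(z)/\alpha_H(\rho)$ is at distance at least $\eta$ from $\pi$. This is possible because the excluded values of $\vartheta$ have measure at most $\pi$. On the half-line $z+t\rho$, $t\ge0$, each $x_H$ first decreases (possibly not at all) and then increases, and it never falls below $x_H(z)\sin\eta$.

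Stop at $z'=z+C_0(1+|z|)\rho$, where $C_0$ is a large fixed constant. Then $|z'|\ge1$, and $z'/|z'|$ lies in a fixed compact subset of $\Vr$. By Lemma \ref{ray.lem}(1) and the continuity and positivity of $q_1$, we have $|\varphi(z')|\le C$.

Now integrate the term of (\ref{dphi}) indexed by $H$ from $z$ to $z'$. The interval on which $x_H$ decreases contributes a bounded amount. The interval on which it increases contributes, in absolute value, at most
\[
C\int_{x_H(z)\sin\eta}^\infty\frac{dx}{x(1+x^2)}\le C+C\log^+\frac1{x_H(z)}.
\]
This proves (1). If $k\ge0$, the latter contribution is at least $-C\int_0^\infty\min(x^2,x^{-2})\,dx/x$. So $\varphi(z)\le\varphi(z')+C$, which proves (3).

For (2), note that the fixed space of any $g\ne1$ lies in the union of the hyperplanes. Hence $|z-gz|\ge c\min_H|\alpha_H(z)|$. For large $R$, (\ref{offdiag}) gives $\sum_{g\ne1}|m_g|\le m_1/2$ on $U_R$. Thus $m\ge\frac12m_1\cdot1$ there, and (1) applies.
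\end{proof}

\begin{proof}[Proof of Lemma \ref{point.lem}]
On the circle $z+re^{i\vartheta}\rho_0$ we have $|\alpha_H|\ge\big|r|\alpha_H(\rho_0)|-|\alpha_H(z)|\big|$. Requiring this to be at least $R+1$ excludes an interval of values of $r$ whose length is bounded independently of $z$. So for some $r\le C$ the circle lies in $U_{R+1}$, and the unit balls centered on it lie in $U_R$.

Consider the entire function $y\mapsto f(y)e^{-\langle y-z,z\rangle}$, whose squared modulus is $|f(y)|^2e^{-|y|^2+|z|^2+|y-z|^2}$. Apply the sub-mean value inequality to it on the circle and then on the balls. This gives
\[
|f(z)|^2e^{-|z|^2}\le C\int_{U_R\cap\{|y-z|\le C\}}|f(y)|^2e^{-|y|^2}dy.
\]
Since $\Phi(y)\asymp\Phi(z)$ for $|y-z|\le C$, Proposition \ref{bounds.prop}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sob.thm}]
For $\tau=0$, use Theorem \ref{main.thm}. One inequality in (\ref{sob.form}) comes from (\ref{crude}) and Proposition \ref{bounds.prop}(3). The other comes from integrating Lemma \ref{point.lem} in $z$.

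For general $\tau$, put $\Phi_\tau=(1+|z|^2)^{2\tau}\Phi$. By circle invariance it suffices to show that
\[
\int_V|f|^2\Phi_\tau e^{-|z|^2}dz\asymp(1+j)^{2\tau}\int_V|f|^2\Phi e^{-|z|^2}dz
\]
for $f$ homogeneous of degree $j$. In polar coordinates $z=\sqrt t\,\omega$, the radial integral on the left is $\int_0^\infty\phi(t)t^{j+n-1}e^{-t}dt$, with $\phi(t)=\Phi_\tau(\sqrt t\,\omega)$. We have $|d\log\phi/d\log(1+t)|\le A$, uniformly in $\omega$. So both $\phi(t)/\phi(j+n)$ and its reciprocal are at most $X^A+X^{-A}$, where $X=(1+t)/(1+j+n)$. The mean of $X^A+X^{-A}$ for the density $t^{j+n-1}e^{-t}/\Gamma(j+n)$ is bounded in $j$. Using the Cauchy--Schwarz inequality for the lower bound, we see that the radial integral is comparable to $\Gamma(j+n)\phi(j+n)$. Comparison with the case $\tau=0$ proves (\ref{sob.form}).

For (\ref{embed.form}), note that $\Phi_\tau(y)\le C\Phi_\tau(z)(1+|y-z|)^C$ for all $y$ and $z$. The upper bound follows from (\ref{sob.form}) and the sub-mean value inequality for $f(y)e^{-\langle y-z,z\rangle}$ on the unit ball about $z$. For the lower bound take $f(y)=e^{\langle y,z\rangle}$. Then $f(z)=e^{|z|^2}$, while $\|f\|_\tau^2\le C\Phi_\tau(z)e^{|z|^2}$.
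\end{proof}

\section{Reproducing kernels and unitary monodromy\label{kz.sec}}

The reproducing kernel of a unitary module satisfies a system like (\ref{system}), with the opposite sign in front of $G$. We prove Theorem \ref{kz.thm} by following this kernel out to infinity.

We use these facts from \cite{GGOR}. Put $A_H=\sum_{s\in W_H}a_H(s)s^{-1}$. An irreducible module $L$ in category $\mathcal O$ is a sum of finite-dimensional $W$-modules $L_j$, $j\ge0$, on which $\sum z_iT_i-\sum_HA_H$ acts by $j+\lambda$ for a fixed $\lambda$. The $z_i$ raise $j$ by one and the $T_i$ lower it by one. Over $\Vr$, $L$ localizes to the sections of a $W$-equivariant vector bundle $\mathcal L$ with the invariant flat connection
\[
\nabla_\xi=T_\xi-\sum_H\frac{\alpha_H(\xi)}{\alpha_H}A_H.
\]
The monodromy of this connection on $\Vr/W$ is $\mathrm{KZ}(L)$, and it is zero or irreducible.

\begin{proof}[Proof of Theorem \ref{kz.thm}]
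Assume $\mathcal L\ne0$. Unitarity makes $\lambda$ real and the $L_j$ orthogonal. Choose orthonormal bases $\mathcal B_j$ of $L_j$. Work on a small open convex cone in $\Vr$, in a horizontal frame. Elements of $L_j$ are then holomorphic column vectors, homogeneous of degree $j+\lambda$. Define matrices
\[
E_g^j(z)=\sum_{f\in\mathcal B_j}(g^{-1}f)(z)\,f(z)^\dagger,\qquad E^{-1}_g=0,
\]
where $\dagger$ is the conjugate transpose. Adjointness of $T_i$ and $z_i$ says that
\[
\sum_{f\in\mathcal B_j}T_if\otimes\bar f=\sum_{f\in\mathcal B_{j-1}}f\otimes\overline{z_if}.
\]
Apply $g^{-1}$ to the first factor and use $g^{-1}T_\xi=T_{g^{-1}\xi}\,g^{-1}$. This gives
\begin{equation}
\partial E_g^j=E_g^{j-1}\,\partial G_g-\sum_H\frac{d\alpha_H}{\alpha_H}\sum_{s\in W_H}a_H(s)E_{gs}^j.\label{kernel.eq}
\end{equation}
Contracting with the Euler field, we obtain
\[
(j+\lambda)E_g^j+\sum_{H}\sum_{s\in W_H}a_H(s)E_{gs}^j=G_gE_g^{j-1}.
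\]
So the $E_g^j$ decay factorially in $j$, locally uniformly in $z$. Thus $E_g=\sum_jE_g^j$ converges, and (\ref{kernel.eq}) can be summed over $j$.

Put $Q_g=e^{-|z|^2}w_kE_g$. On the ray $\sqrt t\,z$ we have
\[
\frac{dQ_g}{dt}=-\psi_g(z)Q_g-\frac1t\sum_H\sum_{1\ne s\in W_H}a_H(s)Q_{gs}.
\]
Let $x=\operatorname{tr}Q_1$, which is positive because $L$ spans each fiber. Let $y$ be the Hilbert--Schmidt norm of $(Q_g)_{g\ne1}$. Since $g^{-1}\mathcal B_j$ is also an orthonormal basis, the Cauchy--Schwarz inequality gives $y\le Cx$. The differential equation gives $|x'|\le Cy/t$ and, almost everywhere, $y'\le-\sigma y+Cx/t$. Hence $(y/x)'\le-\sigma y/x+C/t$, and $y/x=O(1/t)$.

It follows that $x$ has a positive finite limit and that $dQ_1/dt=O(t^{-2})$. So, locally uniformly in $z$, $Q_g(\sqrt t\,z)\to0$ for $g\ne1$, while $Q_1(\sqrt t\,z)$ tends to a nonzero positive semidefinite matrix $Q(z)$.

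By (\ref{kernel.eq}) with $g=1$, and its adjoint, the differential of $z\mapsto Q_1(\sqrt t\,z)$ involves only the $Q_s$ and $Q_s^\dagger$ with $s\ne1$, with coefficients independent of $t$. Thus $Q$ is constant in the horizontal frame. Now $Q_1$ is a globally defined, $W$-invariant section of $\mathcal L\otimes\bar{\mathcal L}$, and $Q$ is the limit of its parallel transports along rays. So $Q$ is a global, horizontal, $W$-invariant section. Its range is an invariant flat subbundle, which by irreducibility is all of $\mathcal L$. The inverse of $Q$ is therefore an inner product preserved by the monodromy.
\end{proof}

\section{Concluding remarks}

\subsection{Toeplitz operators}

Let $k\in\mathcal P$. Theorem \ref{main.thm} places $\mathcal F_k$ inside the Hilbert space of all measurable $f$ with $\int M_k(f,f)\,dz<\infty$. Multiplication by a $W$-invariant polynomial $p$ is a normal operator on that space. So the invariant creation operators on $\mathcal F_k$ have commuting normal extensions, and on polynomials $p^*(T)$ is the Toeplitz operator with symbol $\bar p$. The moment computation in Section \ref{intro.sec} shows that the individual operators $z_i$ need not have normal extensions.

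\subsection{Jack polynomials}

For the symmetric group acting on $\C^n$, the Jack polynomials with parameter $1/k$ are orthogonal for $[\cdot,\cdot]_k$ \cite{BF}. They are therefore orthogonal, for every $k>0$, with respect to the probability density $c_k\nu_k$ on $\C^n$. This extends the orthogonality of Schur polynomials in the complex Ginibre ensemble. For the values of $k$ that come from matrix models, eigenvalue densities of non-Hermitian random matrices have been related in the physics literature to Calogero scattering states, and we claim no novelty for the form of $\nu_k$ in those cases.

\subsection{Other settings}

Two natural extensions are not treated here. One is an integral formula for unitary Cherednik modules with nontrivial lowest weight, for which Theorem \ref{kz.thm} would supply the condition at infinity. The other is the Segal--Bargmann transform for Heckman--Opdam polynomials studied by Remling and R\"osler \cite{RR}. That setting has no dilations, so a substitute for (\ref{radial.m}) would be needed.

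\end{document}
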